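# THE STORAGE CAPACITY OF THE TEMPOTRON

Claude

*Autonomous unpublished manuscript*

*AMS 2000 subject classifications.* Primary 60G55, 60G70; secondary 68T05, 92C20.

> This article determines, up to an additive constant, how many random spike patterns per synapse can be classified by a leaky integrate-and-fire neuron known as the tempotron. Rubin, Monasson and Sompolinsky (2010) predicted that this capacity grows like $\ln\ln T/(2\ln 2)$ in the duration $T$ of the patterns. We prove the prediction for Poisson spike trains in continuous time, under a mild condition on either the threshold or the start of the readout. We also show that there is a second divergent term, $\ln\ln\ln T/\ln 2$.
>
> The upper bound is a likelihood ratio inequality over a sieve whose mesh is set by the Gumbel scale of a scan statistic. The lower bound combines a weighted second moment argument with a procedure for repairing misclassified patterns.

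## 1. Introduction

A neuron receives spike trains from many afferent neurons, and its response depends on the timing of the spikes as well as on their number [see, for example, Dayan and Abbott (2001)]. A standard measure of the computing power of a neuron model is its storage capacity, the number of randomly labelled inputs per synapse that it can classify without error. The perceptron, which ignores time, has capacity 2 [Cover (1965)]. Its counterpart for spike trains is the tempotron of Gütig and Sompolinsky (2006), which classifies a pattern by firing or staying silent.

A pattern $x=(x_1,\dots,x_N)$ consists of $N$ independent Poisson processes of rate $\lambda$ on $[0,T]$. The usual choice is $\lambda=1/T$, but any $\lambda>0$ not depending on $N$ is allowed here. Let
$$u(t)=u_0(e^{-t/\tau_m}-e^{-t/\tau_s})\mathbf 1_{\{t\ge0\}},$$
where $\tau_m>\tau_s>0$ are fixed. We choose the unit of time so that $\tau_m\tau_s=1$, and $u_0>0$ so that $\int u^2=1$. The membrane potential with weights $w\in\mathbb R^N$ is
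$$V_w(t)=\lambda^{-1/2}\sum_{i=1}^Nw_i\xi_i(t),\qquad \xi_i(t)=\sum_{s\in x_i}u(t-s).$$
Its standard deviation, once the initial transient has passed, is the Euclidean norm $|w|$. Given a threshold $\theta$ and a starting time $t_0\in[0,1]$ for the readout, the output is $+1$ if
$$\max_{t_0\le t\le T}V_w(t)>\theta,\tag{1.1}$$
and $-1$ otherwise.

Let $x^1,\dots,x^P$ be $P=\lfloor\alpha N\rfloor$ independent patterns with independent uniform labels $y_\mu=\pm1$. They are *storable* if some admissible pair $(w,\theta)$ gives output $y_\mu$ on $x^\mu$ for every $\mu$. We fix an arbitrary $A>0$ and consider two settings.

**(S1)** $t_0=0$, and $(w,\theta)$ is admissible if $\theta\ge T^{-A}|w|$.

**(S2)** $T^{-A}\le t_0\le1$, and every $(w,\theta)\in\mathbb R^{N+1}$ is admissible.

Rubin, Monasson and Sompolinsky (2010) studied the case $t_0=0$ with $\theta\approx(2\ln T)^{1/2}|w|$, which lies well inside (S1). From extreme value heuristics and a replica calculation they predicted that, as $N\to\infty$ and then $T\to\infty$, the capacity is asymptotic to $\ln\ln T/(2\ln2)$. Baldassi, Braunstein and Zecchina (2013) treated a discrete variant, also by methods of statistical physics.

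The rigorous work that we know concerns the worst case. Zador and Pearlmutter (1996) and Maass and Schmitt (1999) computed VC dimensions of spiking neurons with adjustable time constants or delays. If time is cut into $T$ bins, VC theory bounds the capacity by $O(\ln T)$ [cf. Sabato and Tishby (2012)]. To our knowledge, no bound of the predicted order has been proved in either direction.

Theorems 1 and 2 below show that in both settings the capacity is $\alpha_T+O(1)$, where
$$\alpha_T=\frac{\ln\ln T}{2\ln2}+\frac{\ln\ln\ln T}{\ln2}.\tag{1.2}$$
The first term is the predicted one. The second is absent from the predicted formula.

Our starting point is Chan and Loh (2007). They analysed the maximum of a kernel sum over several Poisson spike trains by change of measure, and found Gumbel fluctuations. In a separate part they combined metric entropy with likelihood ratio inequalities in the manner of Wong and Shen (1995). The maximum in (1.1) is a scan statistic of the same kind, and we join the two ideas.

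For regular weights of unit norm, the scan statistic fluctuates on the scale $(\ln T)^{-1/2}$. About $N$ of the $\alpha N$ patterns therefore lie within $\varepsilon=\alpha^{-1}(\ln T)^{-1/2}$ of the threshold. A sieve of mesh $\varepsilon$ has $(C/\varepsilon)^N$ elements, and equating this with $2^{\alpha N}$ gives (1.2). The same scale $\varepsilon$ appears in the replica calculation of Rubin, Monasson and Sompolinsky (2010) for a discrete model.

Section 2 constructs the sieve and bounds its entropy. Section 3 proves the upper bound. The main difficulty there is that the weights are arbitrary, so the potential need not be close to Gaussian. Section 4 proves the lower bound. Three lemmas are proved in the appendices.

## 2. Metric entropy

Throughout, $T$ is sufficiently large, and $N\to\infty$ with $T,\lambda,t_0$ fixed. "With high probability" means with probability tending to 1 in this limit. Put $\Gamma=(\ln T)^{1/2}$, so that $2^{\alpha_T}=2\Gamma\ln\Gamma$. Discarding patterns preserves storability, so we need only consider $\alpha=\alpha_T\pm C_0$ for a constant $C_0$. For large $T$ this gives
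$$\ln\Gamma\le\alpha\le2\ln\Gamma .\tag{2.1}$$
Positive constants $C,c$ depend only on $\tau_m,\tau_s,A$, and not on $C_0$. Constants $C_T$ may depend on everything except $N$. A superscript $\mu$ refers to the pattern $x^\mu$.

Define
$$U(t)=\int_0^tu,\qquad Y_i=\lambda^{-1/2}(\xi_i-\lambda U),\qquad Z_w=\sum_iw_iY_i .$$
Then $V_w=Z_w+\lambda^{1/2}(\sum_iw_i)U$. Let $\mathbb H$ be the Hilbert space of absolutely continuous functions on $[0,T]$ with $f(0)=0$ and square integrable derivative. Write $\|f\|_t^2=\int_0^t(f')^2$ and $\|f\|=\|f\|_T$. We have
$$|f(t)-f(s)|\le\|f\|\,|t-s|^{1/2}.$$

The $Y_i$ are independent, identically distributed, centred elements of $\mathbb H$ with all moments finite. For independent centred Hilbert-valued $X_i$ and $p\ge2$, the Marcinkiewicz–Zygmund inequality gives
$$\Big(\mathbb E\Big\|\sum X_i\Big\|^p\Big)^{2/p}\le C_p\sum(\mathbb E\|X_i\|^p)^{2/p}.\tag{2.2}$$
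A variance computation and (2.2) show that
$$\mathbb E\|Z_w\|_t^2\le Ct|w|^2,\qquad \mathbb E\|Z_w\|^{16}\le C_T|w|^{16}.\tag{2.3}$$

The $Y_i$ have the covariance of the Gaussian process $G(t)=\int_0^tu(t-s)\,dB_s$, where $B$ is Brownian motion. The Lindeberg theorem in Hilbert space gives the following.

**(CLT)** If $|w|_\infty,|w'|_\infty\to0$ and the Gram matrix of $(w,w')$ converges, then $(Z_w,Z_{w'})$ converges in law in $\mathbb H^2$ to the centred Gaussian pair with the limiting covariance.

To *round* a vector to a lattice $a\mathbb Z^d$ means to replace each coordinate, independently, by one of its two neighbouring lattice values in such a way that its mean is preserved. By comparison of volumes, for $a\le1$ and $d\le N$,
$$\operatorname{card}\{z\in aN^{-1/2}\mathbb Z^d:|z|\le2\}\le(C/a)^N.\tag{2.4}$$
Let $n_0=N/\sqrt\alpha$.

**Lemma 1.** *Fix $t\in(0,T]$. With high probability, for every $w$ with $|w|\le1$, all but at most $n_0$ patterns satisfy $\|Z_w^\mu\|_t\le\Gamma\sqrt t$.*

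For the rest of this section assume (S2). Let
$$\varepsilon=\frac1{\alpha\Gamma},\qquad J=\lceil T^{4A+5}\rceil,\qquad\delta_0=T^{-2A-1},$$
and let $t_0<t_1<\dots<t_J=T$ be equally spaced. The variances $s_k^2=\mathbb EG(t_k)^2$ lie in $[cT^{-3A},1]$. Hence $2\delta_0\le\varepsilon s_k$ for all $k$.

The largest weights must be treated separately, as is usual for threshold functions [cf. Servedio (2007)]. Let $\delta\in(0,1)$ and an integer $L$ be given. They are chosen in Proposition 1 and do not depend on $N$. For a set $I$ of $L$ afferents and $h=((h_i)_{i\in I},m,\theta)\in\mathbb R^{L+2}$, let
$$Q_h(t)=\lambda^{-1/2}\sum_{i\in I}h_i\xi_i(t)+mU(t)-\theta .$$
For $1\le k\le J$, obtain $Q_{h,k}$ by truncating $\max_{[t_{k-1},t_k]}Q_h$ to $[-J,J]$ and then rounding it down to a multiple of $\delta_0$.

If $\|f\|\le T$, then $\sup|f|\le J/2$ and $f$ oscillates by at most $\delta_0$ on each $[t_{k-1},t_k]$. For such $f$,
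$$\begin{aligned}\max_{[t_0,T]}(Q_h+f)>0&\ \Longrightarrow\ \max_k[Q_{h,k}+f(t_k)]\ge-2\delta_0,\\ \max_{[t_0,T]}(Q_h+f)\le0&\ \Longrightarrow\ \max_k[Q_{h,k}+f(t_k)]\le\delta_0 .\end{aligned}\tag{2.5}$$

**Lemma 2.** *Every $\mathcal A\subseteq\mathbb R^{L+2}$ has a finite subset $\mathcal A'$, not depending on $N$, such that the following holds with high probability. For every $I$ and every $h\in\mathcal A$ there is $h'\in\mathcal A'$ with $(Q^\mu_{h,k})_k=(Q^\mu_{h',k})_k$ for all but at most $n_0$ patterns.*

The proofs of Lemmas 1 and 2 are in Appendix A. We apply Lemma 2 to $\mathcal A_1=\mathbb R^{L+2}$ and to $\mathcal A_2=\{h:|h_i|\ge\delta\text{ for all }i\}$.

**Definition.** The *sieve* consists of all $e=(I,h,z^0,z^1)$ with the following properties. The vectors $z^0,z^1$ are indexed by the complement of $I$ and have coordinates in $\varepsilon N^{-1/2}\mathbb Z$. With $\Delta=z^1-z^0$,
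$$|z^0|\le2,\qquad|z^0|_\infty\le2\delta,\qquad|\Delta|_\infty\le\varepsilon N^{-1/2},\qquad|\langle z^0,\Delta\rangle|\le2\varepsilon^2 .\tag{2.6}$$
Finally, either $h\in\mathcal A_1'$ and $|z^0|\ge1/2$ (*type 1*), or $h\in\mathcal A_2'$ (*type 2*).

There are at most $3^N$ choices of $\Delta$. By (2.4), the cardinality of the sieve is at most
$$C_TN^L(C\alpha\Gamma)^N.\tag{2.7}$$

## 3. Upper bounds

Assume (S2) until the last paragraph of this section. For a sieve element $e$ and a pattern $x$, put
$$W_k(z)=\frac{Z_z(t_k)}{s_k},\qquad F(z)=\max_k\Big[\frac{Q_{h,k}}{s_k}+W_k(z)\Big].$$
Let $k^*$ be the smallest index attaining the maximum in $F(z^0)$, and write
$$F=F(z^0),\qquad\widehat F=\frac{Q_{h,k^*}}{s_{k^*}}+W_{k^*}(z^1)=F+W_{k^*}(\Delta).$$
Thus $z^0$ selects a time, and $z^1$ evaluates the potential at that time. This removes the upward bias of the maximum.

Let $\ell(r)=A_0e^{-r}$ for $r\ge0$ and $\ell(r)=A_0+r$ for $r<0$, where the absolute constant $A_0$ is fixed in Proposition 2. Define the score
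$$S_e(x,+1)=\ell(F/\varepsilon),\qquad S_e(x,-1)=\ell(-\widehat F/\varepsilon).$$
Up to normalization, $e^{S_e}$ is a likelihood ratio against random labelling.

**Proposition 1.** *One can choose $\delta$ and $L$ so that, for large $N$ and every sieve element $e$,*
$$\mathbb Ee^{S_e(x,y)}\le\tfrac12(1+C/\alpha).$$

**Proof.** We have $e^{\ell(r)}\le\mathbf 1_{\{r>0\}}+Ce^{-|r|}$. Let
$$D=W_{k^*}(\Delta)/\varepsilon,\qquad\Xi=\min\{1,e^{|D|-|F|/\varepsilon}\}.$$
Both $e^{-|F|/\varepsilon}$ and $e^{-|\widehat F|/\varepsilon}$ are at most $\Xi$. Also $\Xi=1$ if $\widehat F<0<F$. Hence
$$e^{S_e(x,+1)}+e^{S_e(x,-1)}\le\mathbf 1_{\{F>0\}}+\mathbf 1_{\{F\le0\}}+C\Xi ,$$
and it suffices to prove that $\mathbb E\Xi\le C/\alpha$.

*Type 1.* Condition on the spike trains in $I$. This fixes the vector $(Q_{h,k})_k$, which lies in a finite set not depending on $\delta$, $L$ or $N$.

Consider a sequence of pairs $(z^0,\Delta)$ satisfying (2.6) and $|z^0|\ge1/2$, with $N\to\infty$ and $\delta\to0$. By (CLT), along a subsequence,
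$$(W(z^0),W(\Delta))\Rightarrow(sg,\ \kappa sg+s'g').$$
Here $g$ and $g'$ are independent copies of $(G(t_k)/s_k)_k$, and
$$\tfrac12\le s\le2,\qquad|\kappa|\le8\varepsilon^2,\qquad0\le s'\le\varepsilon .$$
The differences $g_k-g_l$, $k\ne l$, are nondegenerate, so the limiting maximizer is almost surely unique. Therefore $\mathbb E\Xi$ converges to its value in the Gaussian limit.

In this limit $|D|\le16\varepsilon\max_k|g_k|+|g'_{k^*}|$. Since $\ln J\le C\Gamma^2$, the first term exceeds 1 with probability at most $2J\exp(-\alpha^2\Gamma^2/512)\le1/T$. Given $g$, the variable $g'_{k^*}$ is standard normal. Thus
$$\mathbb E\Xi\le C\,\mathbb Ee^{-|F|/\varepsilon}+1/T.$$
Nazarov's inequality states that the maximum of $J$ jointly Gaussian variables, with arbitrary means and variances at least $s^2$, has density at most $(\sqrt{2\ln J}+2)/s$ [see Chernozhukov, Chetverikov and Kato (2017), Theorem 1]. It follows that the limiting value is at most $C\Gamma\varepsilon+1/T\le C/\alpha$.

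This holds for every such sequence. So, with $C$ doubled, there is $\delta>0$ for which the bound holds for all large $N$, whatever $L$ is. We fix this $\delta$.

*Type 2.* Let $Q^*=\max_{[t_0,T]}Q_h$. We show by a change of measure that
$$\sup_{h\in\mathcal A_2}\mathbb P(|Q^*|\le J)\to0\qquad\text{as }L\to\infty.\tag{3.1}$$
At least $L/2$ of the $h_i$ have the same sign. Suppose that it is positive. Add independent Poisson spikes at rate $\lambda L^{-2/3}$ to each of these trains, and let $\widetilde Q^*$ be the new maximum. The likelihood ratio of the new law to the old has second moment at most $\exp(\lambda TL^{-1/3})$. The total variation distance between the two laws therefore tends to 0.

The number of added spikes in $[0,t_0/2]$ tends to infinity in probability. Each of them raises $Q_h$ by at least $\delta\lambda^{-1/2}\min_{[t_0/2,T]}u>0$ everywhere on $[t_0,T]$, and no added spike lowers it. Hence, uniformly in $h$,
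$$\mathbb P(Q^*\ge-J)\le\mathbb P(\widetilde Q^*>J)+o(1)=\mathbb P(Q^*>J)+o(1).$$
If the common sign is negative, the same argument gives $\mathbb P(Q^*\le J)\le\mathbb P(Q^*<-J)+o(1)$. This proves (3.1). Fix $L$ so that the supremum in (3.1) is at most $1/T$.

By Chebyshev's inequality, $\max_k(|W_k(z^0)|+|W_k(\Delta)|)\le J/4$ except with probability $C/J\le1/T$. If also $|Q^*|>J$, then $|\max_kQ_{h,k}|\ge J/2$. Since $s_k\le1$, we then have $|F|-\varepsilon|D|\ge J/4$. Thus $\mathbb E\Xi\le2/T+e^{-J/4}\le C/\alpha$. This proves Proposition 1. □

**Proposition 2.** *For a suitable $A_0$ the following holds with high probability. If some $(w,\theta)$ misclassifies at most $n_0$ patterns, then there are a sieve element $e$ and a set $\mathcal E$ of at most $3n_0$ patterns such that*
$$\sum_{\mu\notin\mathcal E}S_e(x^\mu,y_\mu)\ge-N.\tag{3.2}$$

**Proof.** We work on the event where the conclusions of Lemma 1 (with $t=T$) and Lemma 2 hold, and where
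$$\sum_iY_i^\mu(t_k)^2\le2Ns_k^2\qquad\text{for all }\mu,k.\tag{3.3}$$
By a fourth moment bound, each inequality in (3.3) fails with probability $O(N^{-2})$. So the event has high probability.

Raise $\theta$ slightly and then perturb $w$. In this way we may assume that no $w_i$ vanishes, without creating new errors. Let $I$ index the $L$ largest $|w_i|$, let $b=\min_{i\in I}|w_i|$, and let $z=(w_i)_{i\notin I}$. Rescale $(w,\theta)$ so that $\max\{|z|,b/\delta\}=1$. Then $|z|\le1$, $|z|_\infty\le\delta$, and
$$V_w-\theta=Q_{\bar h}+Z_z,\qquad\bar h=\Big((w_i)_{i\in I},\ \lambda^{1/2}\sum_{i\notin I}w_i,\ \theta\Big).$$
If $|z|=1$, we use type 1. Otherwise $b=\delta$, so $\bar h\in\mathcal A_2$, and we use type 2.

Let $h$ be the element of the corresponding $\mathcal A_j'$ that Lemma 2 assigns to $\bar h$. Let $\mathcal E$ consist of the misclassified patterns, the exceptions in Lemma 2, and the exceptions in Lemma 1 for $z$. Since $\Gamma\sqrt T\le T$, (2.5) gives
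$$y_\mu F^\mu(z)\ge-\varepsilon\qquad\text{for }\mu\notin\mathcal E.\tag{3.4}$$

Now hold the data fixed. Let $z^0,z^1$ be independent roundings of $z$ to the lattice with spacing $\varepsilon N^{-1/2}$. We use Talagrand's inequality [see Ledoux (2001), Chapter 4]: a convex 2-Lipschitz function of independent variables, each confined to an interval of length 1, deviates from its mean by more than $r$ with probability at most $Ce^{-cr^2}$, with absolute constants. Fix $\mu\notin\mathcal E$.

If $y_\mu=+1$, then by (3.3) $F/\varepsilon$ is such a function of $\sqrt Nz^0/\varepsilon$. Its mean is at least $-1$, by Jensen's inequality and (3.4).

If $y_\mu=-1$, condition on $z^0$, which fixes $k^*$. Then $-\widehat F/\varepsilon$ is an affine 2-Lipschitz function of $\sqrt Nz^1/\varepsilon$. Its mean is at least $-F(z)/\varepsilon\ge-1$.

In both cases the score has the form $\ell(a+\zeta)$ with $a\ge-1$ and $\mathbb Ee^{|\zeta|}\le C$, conditionally on $z^0$ in the second case. Now $\ell(r)\ge A_0e^{-r_+}-e^{-r}$ and $(a+\zeta)_+\le a+1+|\zeta|$. Therefore
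$$\mathbb E\ell(a+\zeta)\ge e^{-a}\big(A_0e^{-1-\mathbb E|\zeta|}-\mathbb Ee^{-\zeta}\big)\ge0$$
for a large absolute constant $A_0$.

The sum in (3.2) thus has nonnegative mean over the roundings, and it is at most $A_0P$. So (3.2) holds with probability at least $1/(A_0\alpha+1)$.

The first three conditions in (2.6) always hold for large $N$, and $|z^0|\ge1/2$ when $|z|=1$. For the last condition, note that $|\langle z^0-z,\Delta\rangle|\le\varepsilon^2$, while $\langle z,\Delta\rangle$ is centred with variance at most $\varepsilon^2/N$. That condition therefore fails with probability $O(1/N)$. Some outcome satisfies both (2.6) and (3.2). This proves Proposition 2. □

We can now prove the main result of this section.

**Theorem 1.** *There is a constant $C_0=C_0(\tau_m,\tau_s,A)$ such that, for all large $T$ and $\alpha\ge\alpha_T+C_0$, the probability that the patterns are storable tends to 0 as $N\to\infty$. This holds under (S1) and under (S2).*

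**Proof.** Take $\alpha=\alpha_T+C_0$, and assume (S2). For fixed $e$ and $\mathcal E$, Markov's inequality and Proposition 1 bound the probability of (3.2) by
$$e^N(1+C/\alpha)^P2^{-P+3n_0}\le C^N2^{-\alpha N}.$$
The number of possible sets $\mathcal E$ is at most $(e\alpha^{3/2})^{3n_0}\le e^N$. By (2.7) and Proposition 2, the probability that some $(w,\theta)$ makes at most $n_0$ errors is at most
$$o(1)+C_TN^L(C\alpha\Gamma2^{-\alpha})^N.\tag{3.5}$$
By (2.1), $\alpha\Gamma2^{-\alpha}\le2^{-C_0}$. So (3.5) tends to 0 if $C_0$ is large.

Now assume (S1). Put $t_*=T^{-A-1}$ and $t_0'=T^{-A-2}$. Since $U(t)$ is of order $t^2$ near 0, we have $U(t_*)\ge4U(t_0')$. Suppose that an admissible $(w,\theta)$ stores the patterns. We compare its outputs with those for the readout starting at $t_0'$. If $w=0$ they agree, so we may assume $|w|=1$ and $\theta\ge T^{-A}$.

Write $V_w=Z_w+mU$. By Lemma 1, with high probability all but $n_0$ patterns satisfy
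$$\sup_{[0,t_*]}|Z_w|\le\Gamma t_*\le\theta/2 .$$
For such a pattern, $V_w(t)>\theta$ with $t<t_0'$ implies $mU(t)>\theta/2$. Then $mU(t_*)>2\theta$, and so $V_w(t_*)>\theta$. Its output is therefore unchanged when the readout starts at $t_0'$. Thus $(w,\theta)$ makes at most $n_0$ errors under (S2) with exponent $A+2$, and (3.5) applies. This proves Theorem 1. □

## 4. Lower bounds

### 4.1 Main results

**Theorem 2.** *There is a constant $C_0=C_0(\tau_m,\tau_s)$ such that the following holds for all large $T$, all $t_0\in[0,1]$ and all $\alpha\le\alpha_T-C_0$. With high probability, some $(w,\theta)$ with $\sum_iw_i=0$ and $\theta\ge|w|$ classifies all the patterns correctly.*

Such a pair is admissible in both settings. Let $\underline\alpha(T)$ be the supremum of the $\alpha$ for which the probability of storability tends to 1. Let $\overline\alpha(T)$ be the infimum of those for which it tends to 0.

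**Corollary 1.** *Under (S1) or (S2), both $\underline\alpha(T)$ and $\overline\alpha(T)$ equal*
$$\frac{\ln\ln T}{2\ln2}+\frac{\ln\ln\ln T}{\ln2}+O(1)\qquad\text{as }T\to\infty .$$

**Remark.** For numerical comparisons at moderate $T$, Rubin, Monasson and Sompolinsky (2010) add a fitted constant to $\ln\ln T/(2\ln2)$. Corollary 1 shows that no constant is correct as $T\to\infty$.

**Remark.** We do not identify the $O(1)$ term, and we do not prove that $\underline\alpha(T)=\overline\alpha(T)$. Theorem 1 also leaves out the case where $t_0=0$ and $\theta<T^{-A}|w|$ hold together. There the output can be decided by the first few input spikes.

### 4.2 Proofs

Let $\alpha=\alpha_T-C_0$ and $M(f)=\max_{[t_0,T]}f$. Let $\theta$ be a median of $M(G)$. Put $G_q=qG+(1-q^2)^{1/2}G'$, where $G'$ is an independent copy of $G$. For square integrable $\phi(G)$, the Wiener chaos expansion [see Janson (1997)] gives
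$$\operatorname{Cov}(\phi(G),\phi(G_q))=\sum_{j\ge1}q^j\|\phi_j\|_2^2,\tag{4.1}$$
where $\phi_j$ is the projection on the $j$th chaos. Let $d(\omega)$ be the probability that exactly one of $M(G)$ and $M(G_{\cos\omega})$ exceeds $\theta$.

**Lemma 3.** *The following hold for large $T$, uniformly in $t_0\in[0,1]$.*

(a) *$\theta\ge\Gamma$, and $\mathbb P(|M(G)-\theta|\le r)\le C\Gamma r$ for $0\le r\le1/\Gamma$.*

(b) *Let $g:\mathbb R\to[0,1]$ be continuously differentiable, with $|g'|\le D$ and $g'=0$ on $(-\infty,\theta-1/\Gamma)$. Then for $0\le q\le1$,*
$$\operatorname{Cov}\big(g(M(G)),g(M(G_q))\big)\le C(D/\Gamma)^2e^{-(1-q)\Gamma^2/2}.$$

(c) *$d(\omega)\ge c\min\{1,\Gamma\omega\}$ for $0\le\omega\le\pi/2$.*

The proof is in Appendix B. Put $\gamma=1/(\alpha\Gamma)$ and $\beta=\alpha+2$, and define the open sets
$$O_\pm=\{f\in\mathbb H:\pm(M(f)-\theta)>\gamma\}.$$
We next construct weight functions for the second moment method whose first chaos vanishes. The idea of cancelling the linear term by weighting is due to Achlioptas and Peres (2004). Montanari, Zhong and Zhou (2024) use it for the negative perceptron.

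**Lemma 4.** *If $C_0$ is large, there are measurable $\phi_\pm:\mathbb H\to[0,3]$, vanishing outside $O_\pm$, with $\mathbb E\phi_\pm(G)=1$, such that*
$$\rho(q)=\tfrac12\sum_\pm\operatorname{Cov}(\phi_\pm(G),\phi_\pm(G_q))$$
*satisfies*
$$(1-q^2)^{1/2}(1+\rho(q))^\beta\le1,\qquad0\le q<1.\tag{4.2}$$

**Proof.** Fix a smooth nondecreasing $g$ that equals 0 on $(-\infty,1]$ and 1 on $[2,\infty)$. Let $f_\pm=g(\pm(M(G)-\theta)/\gamma)$. By Lemma 3(a), $\mathbb Ef_\pm=1/2-O(1/\alpha)$. By Lemma 3(b), the covariance (4.1) for $f_\pm$ is at most $C\alpha^2e^{-(1-q)\Gamma^2/2}$. Taking $q=1/2$ shows that the first chaos of $f_\pm$ has norm at most $C\alpha T^{-1/8}$.

Let $X$ be in the first chaos. Since $X$ is Gaussian, $0\le f_\pm\le1$ and $\mathbb Ef_\pm\ge1/3$, we have $\mathbb Ef_\pm|X|\ge c\|X\|_2$. Hence
$$|\mathbb Ef_\pm X|\le\kappa\,\mathbb Ef_\pm|X|,\qquad\kappa=C\alpha T^{-1/8}.$$
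Apply the Hahn–Banach theorem in $L^1(f_\pm\,d\mathbb P)$ to the functional $X\mapsto-\mathbb Ef_\pm X$. It gives functions $\psi_\pm$ of $G$ with $|\psi_\pm|\le\kappa$ and $\mathbb Ef_\pm(1+\psi_\pm)X=0$ for all such $X$. Define
$$\phi_\pm=\frac{f_\pm(1+\psi_\pm)}{\mathbb Ef_\pm(1+\psi_\pm)}.$$
These functions have no first chaos and are at most $2+C/\alpha$. They differ from $f_\pm/\mathbb Ef_\pm$ by at most $C\kappa$. Therefore, for $q=\cos\omega\in[0,1]$,
$$1+\rho(q)\le2(1+C/\alpha)(1-d(\omega)),\tag{4.3}$$
$$\rho(q)\le C\alpha^2e^{-(1-q)\Gamma^2/2}+C\kappa .\tag{4.4}$$

*Case 1: $r=\Gamma\omega\le\alpha$.* By (4.3) and Lemma 3(c), the left side of (4.2) is at most
$$C\,\frac{2^\alpha}\Gamma\,r\,e^{-c\alpha\min\{1,r\}}\le C\frac{2^\alpha}{\alpha\Gamma}\le C2^{1-C_0}.$$
This is at most 1 for large $C_0$.

*Case 2: $\Gamma\omega>\alpha$.* Here $(1-q)\Gamma^2\ge\alpha^2/3$, so (4.4) gives $\rho(q)\le1/(8\beta)$ for large $T$. Thus $\rho(q)\le q^2/(2\beta)$ if $q\ge1/2$. If $q\le1/2$, then (4.1) and the absence of a first chaos give $\rho(q)\le4q^2\rho(1/2)\le q^2/(2\beta)$. In both cases
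$$(1+\rho(q))^\beta\le e^{q^2/2}\le(1-q^2)^{-1/2}.$$
This proves Lemma 4. □

For now we use only the first $n=N-\lceil N/\alpha\rceil$ afferents, and keep the rest in reserve. For large $N$ we have $P\le\beta(n-4)$. Let
$$\mathcal S=\Big\{w\in\mathbb R^n:|w|=1,\ \sum_iw_i=0\Big\}.$$
For $w\in\mathcal S$ the potential $V_w$ equals $Z_w$.

**Proposition 3.** *The probability that some $w\in\mathcal S$ has $Z_w^\mu\in O_{y_\mu}$ for all $\mu$ is $e^{-o(N)}$.*

**Proof.** Fix $\eta\in(0,1/2)$. Since the sets $O_\pm$ are open, there are continuous $\widetilde\phi_\pm:\mathbb H\to[0,3]$ that vanish outside $O_\pm$ and satisfy $\|\widetilde\phi_\pm(G)-\phi_\pm(G)\|_2\le\eta/20$. Let $\mathcal S'=\{w\in\mathcal S:|w|_\infty\le n^{-1/4}\}$. By (4.1), $\rho(q)\le\rho(|q|)$. Applying (CLT) along subsequences, we find that for large $N$ and all $w,w'\in\mathcal S'$,
$$\mathbb E\widetilde\phi_y(Z_w)\ge1-\eta,\qquad\mathbb E\widetilde\phi_y(Z_w)\widetilde\phi_y(Z_{w'})\le(1+\eta)\big(1+\rho(|\langle w,w'\rangle|)\big).$$
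Here $y$ is a uniform label.

Let $\pi_n$ be the uniform probability on $\mathcal S$, and define
$$\mathcal W=\int_{\mathcal S'}\prod_\mu\widetilde\phi_{y_\mu}(Z_w^\mu)\,d\pi_n(w).$$
Since $\pi_n(\mathcal S')\to1$, we have $\mathbb E\mathcal W\ge(1-\eta)^P/2$. Under $\pi_n\otimes\pi_n$, the inner product has density at most $\sqrt n(1-q^2)^{(n-4)/2}$. So (4.2) gives $\mathbb E\mathcal W^2\le2\sqrt n(1+\eta)^P$. By the Cauchy–Schwarz inequality,
$$\mathbb P(\mathcal W>0)\ge\frac{(1-\eta)^{2P}}{8\sqrt n(1+\eta)^P}.$$
As $\eta$ is arbitrary, Proposition 3 follows. □

We measure an error by the multiple of $U$ needed to repair it. For $f\in\mathbb H$, $y=\pm1$ and $0<\gamma'\le\gamma$, let
$$a(f,y,\gamma')=\min\{a\ge0:\ y[M(f+yaU)-\theta]\ge\gamma'\}.$$
For $y=-1$ this is $\sup_t(f(t)-\theta+\gamma')_+/U(t)$, and for $y=+1$ it is $\inf_t(\theta+\gamma'-f(t))_+/U(t)$. In both formulas $t$ ranges over the positive times in $[t_0,T]$. Since $\theta>\gamma$ and $|f(t)|\le\sqrt t\|f\|$, these expressions are finite and continuous in $f$.

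On $[0,T]$ we have $U(t)\ge t^2/C_T$. Moreover $|f(t)|>r$ forces $t>r^2/\|f\|^2$. Hence, for $r>0$,
$$\sup_{t>0}\frac{(|f(t)|-r)_+}{U(t)}\le C_T\frac{\|f\|^4}{r^3},\tag{4.5}$$
and the left side vanishes if $\sqrt T\|f\|\le r$. In particular $a(f,y,\gamma)\le C_T(1+\|f\|^4)$. By (2.3),
$$\sup_{w\in\mathcal S}\mathbb E\,a(Z_w,y,\gamma)^4\le C_T.\tag{4.6}$$

The next step combines a small probability bound with a martingale inequality, in the spirit of Frieze (1990).

**Proposition 4.** *Let $\Phi=\min_{w\in\mathcal S}\sum_\mu a(Z_w^\mu,y_\mu,\gamma)^2$. Then $\mathbb E\Phi=o(N)$.*

**Proof.** Let $\Phi^{(\mu)}$ be the minimum with pattern $\mu$ omitted. It is attained at a point $w^{(\mu)}$ that is independent of $(x^\mu,y_\mu)$, and
$$0\le\Phi-\Phi^{(\mu)}\le a(Z^\mu_{w^{(\mu)}},y_\mu,\gamma)^2.$$
Let $\mathcal F_\mu$ be generated by the first $\mu$ labelled patterns, and put $X_\mu=\mathbb E[\Phi-\Phi^{(\mu)}\mid\mathcal F_\mu]$. The martingale differences of $\Phi$ are $X_\mu-\mathbb E[X_\mu\mid\mathcal F_{\mu-1}]$. We have $X_\mu\ge0$, and $\mathbb E[X_\mu^2\mid\mathcal F_{\mu-1}]\le C_T$ by (4.6).

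The inequality $e^{-r}\le1-r+r^2/2$ for $r\ge0$ now gives
$$\mathbb Ee^{-s(\Phi-\mathbb E\Phi)}\le e^{C_TPs^2/2},\qquad s\ge0 .$$
Therefore $\mathbb P(\Phi=0)\le\exp[-(\mathbb E\Phi)^2/(2C_TP)]$. The left side is $e^{-o(N)}$ by Proposition 3. This proves Proposition 4. □

**Proof of Theorem 2.** We remove the remaining errors in stages, with fresh afferents at each stage. Kim and Roche (1998) use a scheme of this kind for the binary perceptron.

Divide the reserve afferents into disjoint blocks, where block $j\ge1$ contains $N_j=\lfloor2^{-j-1}N/\alpha\rfloor$ pairs. For a pair $i=(i',i'')$, define
$$X_i^\mu=\frac{Y_{i'}^\mu-Y_{i''}^\mu}{\sqrt2},\qquad R_i^\mu=\frac{\operatorname{card}x^\mu_{i'}-\operatorname{card}x^\mu_{i''}}{\sqrt{2\lambda}}.$$
Weights $\pm v_i/\sqrt2$ on the pair add $v_iX_i^\mu$ to the potential and keep the total weight zero. Both variables are centred with all moments finite, and
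$$\mathbb E[X_i^\mu R_i^\nu]=U\mathbf 1_{\{\mu=\nu\}},\qquad\mathbb E(R_i^\mu)^2=T.$$

Start from a minimizer in Proposition 4. Let $f_j^\mu$ be the potential after $j$ blocks have been used, and put
$$\gamma_j=2^{-j}\gamma,\qquad a_{j,\mu}=a(f_j^\mu,y_\mu,\gamma_j),\qquad e_j=N^{-1}\sum_\mu a_{j,\mu}^2 .$$
Then $e_0=\Phi/N\to0$ in probability. For the pairs in block $j+1$, choose
$$v_i=N_{j+1}^{-1}\sum_\nu y_\nu a_{j,\nu}R_i^\nu .$$
Let $\mathbb E_j$ and $\mathbb P_j$ be conditional on the labels and on all afferents used before block $j+1$. Then
$$f_{j+1}^\mu=f_j^\mu+y_\mu a_{j,\mu}U+\zeta^\mu,$$
where, under $\mathbb P_j$, $\zeta^\mu$ is an average of $N_{j+1}$ independent centred elements of $\mathbb H$. By the Cauchy–Schwarz inequality and (2.2), each of these has eighth moment at most $C_T(Ne_j)^4$. Another application of (2.2) gives, as long as $N_{j+1}\ge1$,
$$\mathbb E_j\|\zeta^\mu\|^8\le C_T(2^je_j)^4.\tag{4.7}$$
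Here and below $C_T$ does not depend on $j$.

The function $f_j^\mu+y_\mu a_{j,\mu}U$ is correctly classified with margin $\gamma_j=2\gamma_{j+1}$. Therefore
$$a_{j+1,\mu}\le\sup_{t>0}\frac{(|\zeta^\mu(t)|-\gamma_{j+1})_+}{U(t)}.$$
From (4.5) and (4.7) we obtain
$$\mathbb E_je_{j+1}\le C_T2^{10j}e_j^4,\qquad\mathbb P_j(e_{j+1}>0)\le C_TN2^{12j}e_j^4 .\tag{4.8}$$
The weight vector $v^{(j+1)}$ of block $j+1$ satisfies $\mathbb E_j|v^{(j+1)}|^2\le C_T2^je_j$.

Fix $\eta\in(0,1/2)$ and put $\eta_j=\eta^{2^j}$. Let $j_*$ be the least $j$ with $\eta_j\le1/N$. Then $2^{j_*}\le2\log_2N$, so blocks $1,\dots,j_*+1$ are nonempty for large $N$. On the event $e_j\le\eta_j$, Markov's inequality gives
$$\mathbb P_j\big(e_{j+1}>\eta_{j+1}\ \text{ or }\ |v^{(j+1)}|^2>2^{-j-1}\big)\le C_T(2^{10j}\eta_j^2+4^j\eta_j).$$
The sum of the right side over $j\ge0$ is at most $C_T\eta$, with $C_T$ independent of $\eta$. On the event $e_{j_*}\le1/N$, the second bound in (4.8) gives
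$$\mathbb P_{j_*}(e_{j_*+1}>0)\le C_TN^{-3}(\ln N)^{12}.$$

Give all unused afferents weight zero. Except with probability $C_T\eta+o(1)$, we have $e_{j_*+1}=0$ and the full weight vector satisfies $|w|^2\le2\le\theta^2$. Every pattern is then correctly classified with positive margin. Letting $\eta\downarrow0$ proves Theorem 2. □

## 5. Appendix A

**Proof of Lemma 1.** By (2.3) and the law of large numbers, with high probability
$$N^{-1}\sum_{\mu,i}\|Y_i^\mu\|_t^2\le CPt .$$
Assume this. Given $w$, round it to $\widetilde w\in N^{-1/2}\mathbb Z^N$, so that $|\widetilde w|\le2$. The mean of $\sum_\mu\|Z^\mu_{w-\widetilde w}\|_t^2$ over the rounding is at most $CPt$. For some outcome, therefore, at most $CP/\Gamma^2\le n_0/2$ patterns have $\|Z^\mu_{w-\widetilde w}\|_t>\Gamma\sqrt t/2$.

For a fixed lattice point $\widetilde w$ with $|\widetilde w|\le2$, the events $\|Z^\mu_{\widetilde w}\|_t>\Gamma\sqrt t/2$ are independent. Each has probability at most $C/\Gamma^2$. The probability that more than $n_0/2$ of them occur is at most
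$$(C\alpha^{3/2}\Gamma^{-2})^{n_0/2}\le\Gamma^{-n_0/2}\le e^{-N\sqrt\alpha/4},$$
by (2.1). There are at most $C^N$ such lattice points, by (2.4). For large $T$, a union bound and the triangle inequality prove Lemma 1. □

**Proof of Lemma 2.** We use two known facts.

First, a family of subsets of Euclidean space defined by one first-order formula of $(\mathbb R,+,\cdot,<,\exp)$, with varying real parameters, is a VC class. This follows from the o-minimality theorem of Wilkie (1996) and from Laskowski (1992).

Second, such a class is totally bounded in $L^1$ of any probability measure. Moreover, for fixed $\eta>0$, the probability that some empirical frequency differs from its mean by more than $\eta$ is exponentially small in the sample size [see Dudley (1999)].

Let $\eta=\alpha^{-3/2}/4$. Choose $r$ so that the event $B_r$ that $L$ given trains contain more than $r$ spikes has probability at most $\eta$. Outside $B_r$, a configuration is described by finitely many counts and at most $r$ spike times. The functions $u$ and $U$ are built from exponentials. So for each of the finitely many relevant pairs $(k,j)$, the sets $\{Q_{h,k}\ge j\delta_0\}\setminus B_r$ form a definable family in $h$. The sets
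$$D(h,h')=B_r\cup\{(Q_{h,k})_k\ne(Q_{h',k})_k\}$$
also form a VC class.

By total boundedness there is a finite $\mathcal A'\subseteq\mathcal A$ such that each $h\in\mathcal A$ has some $h'\in\mathcal A'$ with $\mathbb P(D(h,h'))\le2\eta$. It does not depend on $I$ or $N$. For fixed $I$, all these sets $D(h,h')$ contain at most $4\eta P\le n_0$ patterns, except with probability exponentially small in $N$. There are at most $N^L$ choices of $I$. This proves Lemma 2. □

## 6. Appendix B

**Proof of Lemma 3.** Let $\widetilde G(t)=\int_{-\infty}^tu(t-s)\,dB_s$. This is a stationary Gaussian process with unit variance, exponentially decaying covariance and second spectral moment $\nu=\int(u')^2<\infty$. Define $b>0$ by $T\sqrt\nu\,e^{-b^2/2}=2\pi$, so that $b\sim\sqrt2\,\Gamma$.

The Gumbel limit theorem and Rice's formula [see Leadbetter, Lindgren and Rootzén (1983), Chapters 7 and 8] give, for each fixed $r\in\mathbb R$,
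$$\mathbb P\Big(\max_{[0,T]}\widetilde G\le b+\frac rb\Big)\to\exp(-e^{-r}),\qquad\mathbb P\Big(\max_{[k,k+1]}\widetilde G\ge b+\frac rb\Big)=O(T^{-1})\tag{6.1}$$
as $T\to\infty$.

For $t\ge0$ we have $\widetilde G(t)-G(t)=e^{-t/\tau_m}X_1-e^{-t/\tau_s}X_2$, where $(X_1,X_2)$ is centred Gaussian and independent of $G$. By symmetry, the second estimate in (6.1) also holds for $G$, with an extra factor 2, uniformly in $k$. Thus neither process reaches $b+r/b$ on $[0,\sqrt T]$, except with probability $O(T^{-1/2})$. On $[\sqrt T,T]$ the two processes differ by $o(1/b)$ in probability. Hence the first limit in (6.1) holds for $M(G)$, uniformly in $t_0$.

It follows that $\theta=b+O(1/\Gamma)\ge\Gamma$, and that
$$\mathbb P(M(G)\le\theta-2/\Gamma)\ge c,\qquad\mathbb P(G\in E_k)\le C/T,\tag{6.2}$$
where $E_k=\{f:\max_{[k,k+1]\cap[0,T]}f\ge\theta-1/\Gamma\}$.

(a) The function $M$ is convex and Gaussian measures are log-concave [Borell (1974)]. So $\Lambda(r)=\mathbb P(M(G)\le r)$ is log-concave. By (6.2), $\ln\Lambda$ increases by at most $C$ on $[\theta-2/\Gamma,\theta-1/\Gamma]$. By concavity, its slope is at most $C\Gamma$ on $[\theta-1/\Gamma,\infty)$. This proves (a), and shows that $\Lambda(\theta)=1/2$.

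(b) We use Gaussian interpolation and hypercontractivity, as in Chatterjee (2014). First replace $M$ by the maximum over a finite set of positive times in $[t_0,T]$. The maximizers $t^*$ of $G$ and $t_s^*$ of $G_s$ are then almost surely unique. Let $K(t,t')=\mathbb EG(t)G(t')$, so that $0\le K(t,t')\le Ce^{-|t-t'|/\tau_m}$. The interpolation formula expresses the covariance in (b) as
$$\int_0^q\mathbb E\big[g'(M(G))\,g'(M(G_s))\,K(t^*,t_s^*)\big]\,ds .$$
Split the expectation according to the unit intervals containing $t^*$ and $t_s^*$. The integrand is at most
$$CD^2\sum_{k,l}e^{-|k-l|/\tau_m}\,\mathbb P(G\in E_k,\ G_s\in E_l).$$
Hypercontractivity [see Janson (1997), Chapter 5] gives
$$\mathbb P(G\in E_k,\ G_s\in E_l)\le[\mathbb P(G\in E_k)\,\mathbb P(G\in E_l)]^{1/(1+s)}.$$
By (6.2), the integrand is at most $CD^2T^{-(1-s)/(1+s)}\le CD^2e^{-(1-s)\Gamma^2/2}$. Integrating over $s$ and refining the finite set proves (b).

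(c) Let $\chi(f)=\mathbf 1_{\{M(f)>\theta\}}$. Then
$$d(\omega)=\tfrac12-2\operatorname{Cov}(\chi(G),\chi(G_{\cos\omega})).$$
By (a), there is $c_1\in(0,1)$ with $\mathbb P(|M(G)-\theta|\le c_1/\Gamma)\le1/64$. Take a smooth $g$ that rises from 0 to 1 on $[\theta-c_1/\Gamma,\theta+c_1/\Gamma]$, with $|g'|\le\Gamma/c_1$. Replacing $\chi$ by $g\circ M$ changes the covariance by at most $1/16$. By (b), there is a constant $C_1$ such that the new covariance is at most $1/16$ for $\omega_0:=C_1/\Gamma\le\omega\le\pi/2$. In this range $d(\omega)\ge1/4$.

For $0<\omega<\omega_0$ we use the subadditivity argument of Kindler and O'Donnell (2012). The family $G\cos\omega+G'\sin\omega$ is stationary in $\omega$, so $d(k\omega)\le k\,d(\omega)$ for positive integers $k$ with $k\omega\le\pi/2$. Taking $k=\lceil\omega_0/\omega\rceil$ gives $d(\omega)\ge\omega/(8\omega_0)$. This proves Lemma 3. □
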